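\documentclass[prd,aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Prob}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\one}{{\bf 1}}
\begin{document}

\title{The limit of detectability and the optimal network analysis of gravitational wave burst signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent searches for gravitational wave bursts use constraints, penalties or priors to suppress improbable waveforms, and the resulting statistics have mostly been ranked by simulation. We derive the limit that no statistic can pass without knowledge of the waveform shape, and show that a closed form statistic reaches it. Let a burst occupy $n$ frequency bins in white Gaussian noise, and let $G$ be the matrix of inner products of the detector responses. As the false alarm probability $p_0$ goes to zero, the threshold of detectability is $\tr G-n\ln\det(\one+G/n)=\ln(1/p_0)$. If $p_0$ must also hold in the presence of an arbitrary glitch in any one detector, the same expression for the loudest detector alone is subtracted from the left side. The statistic is built from the eigenvalues of a $2\times2$ data matrix. It (i) has no tuning parameter, (ii) is free of the two detector paradox, (iii) obeys a $\chi^2$ false alarm bound however loud the glitch, and (iv) attains the limit for every waveform, polarization and network alignment. We prove that the standard, constraint, penalized and Tikhonov likelihoods and the wideband Bayesian statistic do not. For long bursts from a known direction in Gaussian noise at $p_0=10^{-10}$, the range of the statistic is at least $93\%$ of the limit for every polarization. For fully polarized bursts its volume is at least $1.37$ times that of the standard likelihood.
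\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Searches for gravitational wave (GW) bursts of unknown waveform combine the outputs of several detectors coherently. The simplest way to do so is to maximize the likelihood ratio over both polarization waveforms~\cite{FH}, which gives the standard likelihood (SL) statistic. For two detectors this leads to the two detector paradox~\cite{johnston,KMRM}: the cross-correlation of the outputs enters the statistic when the detectors are exactly aligned and drops out otherwise.

The usual remedy is to restrict the waveforms. Klimenko {\em et al.}~\cite{KMRM} imposed hard and soft constraints, and Rakhmanov~\cite{rakh} used Tikhonov regularization. Mohanty, Rakhmanov, Klimenko and Mitselmakher~\cite{MRKM} (henceforth, MRKM) penalized waveforms whose signal-to-noise ratio (SNR) varies quickly over the sky. Their penalized maximum likelihood ratio (PMLR) removes the paradox and outperformed SL in simulations. It contains a free penalty factor, and its distance from optimality was not determined.

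Searle, Sutton and Tinto~\cite{SST} later showed that the SL, constraint and Tikhonov statistics correspond to particular Gaussian priors, and replaced them with a Bayes factor. A Bayes factor is optimal on average over its own prior, as is the excess power statistic~\cite{ABCF}, but this does not tell us how it performs on other signals. Real searches must also reject glitches. Coherent WaveBurst (cWB) uses a coherent energy and regulators~\cite{cWB}, now followed by a trained classifier~\cite{GWTC5}. X-Pipeline uses tuned consistency cuts~\cite{Xpipe,Was}, and BayesWave compares signal and glitch models~\cite{BW,BW2}. We know of no result that bounds the sensitivity of all such methods, or shows one statistic to be optimal for all polarizations at once. W\k{a}s {\em et al.}~\cite{Was} describe the sensitivity in the presence of glitches with an empirical formula, and remark that the optimal procedure is unknown.

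We solve this problem in the noise model of MRKM, and in its extension by an arbitrary glitch in one detector. We bound the detection probability of every test, including tests that are told the direction, amplitude and polarization of the source. We then show that one statistic, told none of these, meets the bound up to an error that vanishes with the false alarm probability.

Several ingredients come from earlier work. The eigenvalue function $T$ used below is the generalized likelihood ratio for a Gaussian source in noise of known level, which is used in spectrum sensing~\cite{ZLLZ}. Subtraction of a single detector term appears in the line veto statistic of Keitel {\em et al.}~\cite{Keitel} and in passive radar~\cite{Hack}, and is close in spirit to Ref.~\cite{VV}. That likelihood ratio tests can be optimal at small significance levels goes back to Hoeffding~\cite{Hoeffding}. Our change of measure, and the comparison of fixed energy and Gaussian signals, follow methods of coding theory~\cite{PPV}. The contributions of this paper are the limit for deterministic bursts with and without glitches, the false alarm bound, the proof that the limit is attained, and the proofs that earlier statistics miss it.

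Section~\ref{model} sets up the problem. Section~\ref{2dp} defines the statistic and discusses the paradox. The limit is derived in Section~\ref{limit} and attained in Section~\ref{perf}. Section~\ref{results} compares the statistic with earlier ones. All results are analytic.

\section{Likelihood analysis for burst signals}
\label{model}

Each of $N_d\ge2$ detectors supplies $N=2n+1$ samples, with independent white Gaussian noise of unit variance. Unequal sensitivities are absorbed into the $N_d\times2$ antenna pattern matrix ${\cal F}(\Omega)$, where $\Omega$ is the direction to the source. We treat the segment as periodic and keep its $n$ positive frequency Fourier amplitudes. Any band of $n$ bins would serve equally well. We assume $n\ge5$.

Undoing the time delays for a direction $\Omega$ multiplies each amplitude by a phase, and gives an $N_d\times n$ complex matrix $X=X(\Omega)$. For a source at $\Omega$,
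\begin{equation}
X=S+Z\;,\qquad S={\cal F}(\Omega)\,h\;.
\end{equation}
The $2\times n$ matrix $h$ holds the two polarization waveforms. The entries of $Z$ are independent circular complex Gaussians with $\E|Z_{ak}|^2=1$. We write $x_a$ for the row of $X$ from detector $a$, and $E_a=\|x_a\|^2$ for its energy. Define
\begin{equation}
G=SS^\dagger={\cal F}\,(hh^\dagger)\,{\cal F}^T\;.
\end{equation}
The network SNR is given by $\rho^2=2\,\tr G$. The matrix $hh^\dagger$ contains the four Stokes parameters of the burst. Thus $G$ has rank at most two, and rank one for a fully polarized burst, whether linear, circular or elliptical.

We consider two noise hypotheses, labeled by an index set ${\cal A}$.
\begin{itemize}
\item {\em Gaussian case}, ${\cal A}=\{0\}$. The data contain Gaussian noise only. We put $E_0=G_{00}=0$.
\item {\em Glitch case}, ${\cal A}=\{1,\ldots,N_d\}$. An arbitrary time series, possibly zero and independent of the Gaussian noise, is added to one unknown detector.
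\end{itemize}
A test has {\em level} $p_0$ if its false alarm probability is at most $p_0$ for every member of the noise hypothesis. We put $L=\ln(1/p_0)$.

A matched filter is unbeatable on its own template, so a limit for burst searches must express ignorance of the waveform shape. The waveforms with the same Stokes parameters as $h$ are $hU$, with $U$ an $n\times n$ unitary matrix. We denote by $\overline P$ the detection probability of a test averaged over uniformly distributed $U$. An upper bound on $\overline P$ also bounds the detection probability that the test can guarantee for all these waveforms. The test may depend on $\Omega$ and $G$. Our lower bounds, in contrast, will hold for each waveform separately.

Finally, let $H\ge0$ be a Hermitian matrix and $\Sigma_H=\one+H/n$. The log likelihood ratio of independent Gaussian columns with covariance $\Sigma_H$, against pure noise, is
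\begin{equation}
\ell_H(X)=\tr\!\left[(\one-\Sigma_H^{-1})XX^\dagger\right]-n\ln\det\Sigma_H\;.
\end{equation}
We use the same notation for any number of rows. This Gaussian model is only a tool, and the bursts remain deterministic.

\section{The two detector paradox}
\label{2dp}

Let the orthonormal columns of the real $N_d\times2$ matrix $Q(\Omega)$ span the response plane, which is the range of ${\cal F}$. If ${\cal F}$ has rank below two, take any plane containing its range. Put $Y=Q^TX$ and $W=YY^\dagger$, and let $\lambda_\pm$ be the eigenvalues of $W$. For ${\cal F}$ of rank two, the SL statistic is $\tr W$.

SL fits $2n$ complex amplitudes to the data. We fit only the four real parameters of $H$. Define
\begin{equation}
J(u)=u-n-n\ln\frac un\;,\qquad
\varphi(u)=\max_{\sigma\ge1}\left[\Big(1-\frac1\sigma\Big)u-n\ln\sigma\right]=J(\max\{u,n\})\;.
\end{equation}
The function $\varphi$ is convex and nondecreasing. In the eigenbasis of $H$, we have $\ell_H(Y)\le\varphi(W_{11})+\varphi(W_{22})$. By convexity this is largest when the basis diagonalizes $W$, and the bound can then be reached. Hence
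\begin{equation}
T(\Omega)\equiv\max_{H\ge0}\ell_H(Y)=\varphi(\lambda_+)+\varphi(\lambda_-)\;.
\label{T}
\end{equation}
Our detection statistic is
\begin{equation}
\Lambda=\max_\Omega T(\Omega)-\max_{a\in{\cal A}}\varphi(E_a)\;,
\label{Lambda}
\end{equation}
where $\Omega$ runs over a fixed grid of $M$ directions. The second term vanishes in the Gaussian case.

For two detectors we may take $Q=\one$. With the cross-correlation $C_{12}=x_1x_2^\dagger$,
\begin{equation}
\lambda_\pm=\frac{E_1+E_2}{2}\pm\sqrt{\frac{(E_1-E_2)^2}{4}+|C_{12}|^2}\;.
\end{equation}
Therefore $T$ increases strictly with $|C_{12}|$ whenever $\lambda_+>n$. If also $\lambda_-\ge n$, then
\begin{equation}
T=\varphi(E_1)+\varphi(E_2)-n\ln\left(1-\frac{|C_{12}|^2}{E_1E_2}\right)\;.
\end{equation}
The orientations of the detectors do not appear. The cross-correlation is thus present for every alignment, and there is no discontinuity. The paradox disappears without the exclusion of any waveform. We will see that ignoring the orientations costs nothing in the limit of small $p_0$, even at exact alignment.

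\section{Detectability of a burst}
\label{limit}

\subsection{Information carried by the signal}

Define
\begin{equation}
I(G)=\tr G-n\ln\det\left(\one+\frac Gn\right),\qquad
D_a=I(G)-I(G_{aa})\;,\qquad D=\min_{a\in{\cal A}}D_a\;.
\label{D}
\end{equation}
These quantities are associated with the random variables
\begin{equation}
r_a=\ell_G(X)-\ell_{G_{aa}}(x_a)\;,\qquad r=\min_{a\in{\cal A}}r_a\;,
\end{equation}
where $r_0=\ell_G(X)$. They depend on the data through $XX^\dagger$, so their joint distribution for $X=S+Z$ depends on the signal only through $G$. We need the mean, variance and density of $r_a$.

Let $\Sigma=\one+G/n$. Let $\Sigma_a$ be the unit matrix with its $aa$ entry replaced by $\Sigma_{aa}$, and let $\Sigma_0=\one$. With $A=\Sigma_a^{-1}-\Sigma^{-1}$,
\begin{equation}
r_a=\tr(AXX^\dagger)-n\ln\det(\Sigma_a^{-1}\Sigma)\;.
\end{equation}
Let $m_i$ be the eigenvalues of $\Sigma_a^{-1}\Sigma$. Since $\E\,XX^\dagger=n\Sigma$,
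\begin{equation}
\E\,r_a=n\sum_i(m_i-1-\ln m_i)=D_a\;.
\label{mean}
\end{equation}

The matrix $A=(\one-\Sigma^{-1})-(\one-\Sigma_a^{-1})$ has at most three nonzero eigenvalues $w_i$. In its eigenbasis,
\begin{equation}
r_a=\sum_iw_i\|s_i+z_i\|^2+{\rm const}\;,
\label{diag}
\end{equation}
with independent noise rows $z_i$. Put $\gamma_i=\|s_i\|^2$. The variance of $r_a$ is $V=\sum w_i^2(n+2\gamma_i)$. It lies between $V'$ and $2V'$, where
\[
V'=\sum_i w_i^2(n+\gamma_i)=n\,\tr(A\Sigma A)\;.
\]

To bound $V'$ from below, drop the $aa$ entry from the trace of the positive semidefinite matrix $A\Sigma A$ (for $a=0$, drop nothing). Denote the remaining block by $c$ and put $R=(\Sigma^{-1})_{cc}$, so that $\det R=\det\Sigma_a/\det\Sigma$. Then
\[
V'/n\ \ge\ \tr(\Sigma_{cc}-\one)+\tr(R-\one)\ \ge\ \tr(\Sigma_{cc}-\one)+\ln\det R\ =\ D_a/n\;.
\]
For an upper bound, note that $\widetilde\Sigma=(\frac13\Sigma^{-1}+\frac23\Sigma_a^{-1})^{-1}\ge\one$. Diagonalizing $\Sigma$ and $\Sigma_a$ by a common congruence gives
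\[
V'/n\ \le\ \tr(A\Sigma A\widetilde\Sigma)\ =\ \sum_i\frac{3(m_i-1)^2}{1+2m_i}\ \le\ 2D_a/n\;.
\]
The last step uses Eq.~\ref{mean} and the fact that $m-1-\ln m-3(m-1)^2/(2+4m)$ is nonnegative. Indeed, it vanishes at $m=1$ and has derivative $(m-1)^3/[m(1+2m)^2]$. We conclude that
\begin{equation}
D_a\le{\rm Var}\,r_a\le4D_a\;.
\label{var}
\end{equation}

The characteristic function of $\|s+z\|^2$, with $\|s\|^2=\gamma$, has modulus $(1+\omega^2)^{-n/2}e^{-\gamma\omega^2/(1+\omega^2)}$. Substituting $u=\omega/\sqrt{1+\omega^2}$ in the inversion formula bounds the density by
\[
\frac1{2\pi}\int_{-1}^1(1-u^2)^{(n-3)/2}e^{-\gamma u^2}du\le\frac1{\sqrt{2\pi(n-3+2\gamma)}}\le\sqrt{\frac5{4\pi(n+2\gamma)}}\;.
\]
One term of Eq.~\ref{diag} has variance at least $D_a/3$, and adding independent terms cannot raise the maximum of a density. Hence, for $D_a>0$,
\begin{equation}
\mbox{density of }r_a\ \le\ \sqrt{\frac{15}{4\pi D_a}}\ \le\ \frac{1.1}{\sqrt{D_a}}\;.
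\label{dens}
\end{equation}

\subsection{Deterministic and Gaussian signals}

Let $\overline{\Prob}$ be the distribution of $SU+Z$ for uniform $U$. Let $\Prob_G$ be the distribution with independent Gaussian columns of covariance $\Sigma$. We show that the ratio of their densities is bounded.

The singular value decomposition gives $S=BS_0$, where $B$ is $N_d\times2$, $S_0S_0^\dagger=n\one$ and $BB^\dagger=G/n$. Let $\Xi$ be a $2\times n$ matrix of independent standard complex Gaussians, and put $K=\Xi\Xi^\dagger$. Then $X=B\Xi+Z$ has distribution $\Prob_G$. Conditional on $K=n\one$, it has distribution $\overline{\Prob}$. By Bayes' law,
\begin{equation}
\frac{d\overline{\Prob}}{d\Prob_G}(X)=\frac{p(K=n\one\,|\,X)}{p(K=n\one)}\;.
\label{bayes}
\end{equation}
Both densities on the right are continuous in $K$ near $n\one$. The prior of $K$ is the complex Wishart density $p_n$, where~\cite{Goodman}
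\[
p_m(K)=\frac{(\det K)^{m-2}\,e^{-\tr K}}{\pi\,(m-1)!\,(m-2)!}\;.
\]

Given $X$, the columns of $\Xi$ are independent Gaussians with covariance $C=(\one+B^\dagger B)^{-1}$, and $\det C=1/\det\Sigma$. A unitary transformation of the columns leaves $K$ unchanged and makes the mean vanish outside two columns. So $C^{-1/2}KC^{-1/2}$ is the sum of a matrix with density $p_{n-2}$ and an independent matrix. Its density is therefore at most $\max p_{n-2}=p_{n-2}((n-4)\one)$. The Jacobian of the map from $K$ to this matrix is $(\det\Sigma)^2$.

Write $q_m=m^me^{-m}/m!$. Then
\[
\frac{p_{n-2}((n-4)\one)}{p_n(n\one)}=\left(\frac{q_{n-4}}{q_n}\right)^2\frac{n^2}{(n-1)(n-3)}\;.
\]
The remainder in Stirling's formula decreases with $m$, so $\sqrt m\,q_m$ increases and $(q_{n-4}/q_n)^2\le n/(n-4)$. Equation~\ref{bayes} now gives
\begin{equation}
\frac{d\overline{\Prob}}{d\Prob_G}\le\kappa\equiv\frac{n^3\,(\det\Sigma)^2}{(n-1)(n-3)(n-4)}\le16\left(1+\frac{\rho^2}{4n}\right)^4.
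\label{kappa}
\end{equation}

\subsection{Limit for an arbitrary test}

Consider any test of level $p_0$, possibly randomized. Let $\Prob_a$ describe noise plus a white Gaussian glitch of variance $G_{aa}/n$ in detector $a$, with no glitch for $a=0$. The test fires with probability at most $p_0$ under $\Prob_a$, and $d\Prob_G/d\Prob_a=e^{r_a}$. For any number $l$, Eq.~\ref{kappa} gives
\[
\overline{\Prob}(\mbox{test fires},\ r_a\le l)\le\kappa\,\Prob_G(\mbox{test fires},\ r_a\le l)\le\kappa\,e^l p_0\;.
\]
If $r\le l$, then $r_a\le l$ for some $a$. Summing over $a$ and taking $l=L-\ln\kappa-\xi$ proves the following.

\begin{theorem}
\label{converse}
For every network, signal, test of level $p_0$ and $\xi>0$,
\begin{equation}
\overline P\le\Prob(r>L-\ln\kappa-\xi)+|{\cal A}|\,e^{-\xi}\;.
\end{equation}
\end{theorem}

\section{Performance of the eigenvalue statistic}
\label{perf}

\subsection{False alarm probability}

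Write $\preceq$ for ``is stochastically at most.'' We use a theorem of Harremo\"es and Tusn\'ady~\cite{HT}: if $g$ is a Gamma variable of shape $n$ and unit scale, then ${\rm sign}(g-n)\sqrt{2J(g)}\preceq$ a standard normal variable. The energy of a noise row is such a variable, so
\begin{equation}
2\varphi(g)\preceq\chi^2_1\;.
\label{chi1}
\end{equation}

Let $T(y_1,y_2)$ denote Eq.~\ref{T} for two rows $y_1$ and $y_2$. Suppose that $y_1$ is fixed and $y_2$ is pure noise. In the Gaussian model with covariance $\Sigma_H\ge\one$, the second row given the first has mean $by_1$, for some complex $b$, and variance $\sigma=1/(\Sigma_H^{-1})_{22}\ge1$. Therefore
\[
\ell_H=\ell_{H_{11}}(y_1)+\|y_2\|^2-\frac{\|y_2-by_1\|^2}{\sigma}-n\ln\sigma\;.
\]
Split $\|y_2\|^2=u+u'$ into its parts along and orthogonal to $y_1$ (use any direction if $y_1=0$). Since $\|y_2-by_1\|^2\ge u'$, we get $\ell_H\le\varphi(\|y_1\|^2)+u+\varphi(u')$. Here $2u$ is $\chi^2_2$, and $u'$ is an independent Gamma variable of shape $n-1$, so $u'\preceq g$. Thus, whatever $y_1$ is,
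\begin{equation}
2\left[T(y_1,y_2)-\varphi(\|y_1\|^2)\right]\preceq\chi^2_3\;.
\label{chi3}
\end{equation}

Fix a direction. In the Gaussian case, Eqs.~\ref{chi1} and~\ref{chi3} give $2T\preceq\chi^2_4$. For two detectors with a glitch in detector $a$, taking $y_1=x_a$ gives $2[T-\varphi(E_a)]\preceq\chi^2_3$.

Now let $N_d\ge3$, with a glitch in detector $a$, and let $e_a$ be the corresponding coordinate vector. Choose the basis $q_1,q_2$ of the response plane so that $q_2\perp e_a$. Then $q_1=e_a\cos\vartheta+v\sin\vartheta$ for a unit vector $v$ orthogonal to $e_a$ and $q_2$. The rows $z=v^TX$ and $y_2=q_2^TX$ are pure noise, independent of each other and of $x_a$. The row $y_1=q_1^TX$ is a unit combination of $x_a$ and $z$, so $\varphi(\|y_1\|^2)\le T(x_a,z)$. Hence
\[
T-\varphi(E_a)\le\left[T(y_1,y_2)-\varphi(\|y_1\|^2)\right]+\left[T(x_a,z)-\varphi(E_a)\right]\;.
\]
Equation~\ref{chi3} applies to the first bracket conditionally on $(x_a,z)$, and to the second conditionally on $x_a$. The sum is therefore $\preceq\chi^2_6/2$. A union bound over the grid completes the proof.

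\begin{theorem}
\label{fap}
For every member of the noise hypothesis,
\begin{equation}
\Prob(\Lambda>t)\le M\,\Prob(\chi^2_d>2t)\;.
\label{fapeq}
\end{equation}
Here $d=4$ in the Gaussian case. In the glitch case, $d=3$ for two detectors and $d=6$ for any larger network.
\end{theorem}

From now on, $t$ is the threshold at which the right side equals $p_0$. For $2\le d\le6$, the $\chi^2$ tail in Eq.~\ref{fapeq} lies between $e^{-t}$ and $(1+t+t^2/2)e^{-t}$. For $L\ge20$ this gives
\begin{equation}
L\le t\le L+\ln M+2\ln(L+\ln M)\;.
\label{t}
\end{equation}

\subsection{Detection probability}

Let the source lie at one of the grid directions. The range of $G$ is in the response plane, so $T(\Omega)\ge\ell_G(X)$. It follows that
\begin{equation}
\Lambda\ge r-\max_{a\in{\cal A}}\delta_a\;,\qquad\delta_a=\varphi(E_a)-\ell_{G_{aa}}(x_a)\;,
\label{lower}
\end{equation}
with $\delta_0=0$. For $a\ge1$, put $\sigma=\Sigma_{aa}$. Since $\varphi\le J$, we have $\delta_a\le J(E_a/\sigma)$. For all $\tau<1/\sigma$, the inequality $1-y\le e^{-y}$ with $y=\tau(\sigma-1)/(1-\tau)$ gives
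\[
\E\,e^{\tau E_a}=(1-\tau)^{-n}e^{\tau G_{aa}/(1-\tau)}\le(1-\tau\sigma)^{-n}\;.
\]
So $E_a/\sigma$ obeys the Chernoff bound $e^{-J(u)}$ of a Gamma variable in both tails, and $\Prob(\delta_a>\xi)\le2e^{-\xi}$. For every waveform, therefore,
\begin{equation}
\Prob(\Lambda>t)\ge\Prob(r>t+\xi)-2|{\cal A}|\,e^{-\xi}\;.
\label{achieve}
\end{equation}

Equation~\ref{achieve} and Theorem~\ref{converse} involve the same random variable $r$. Take $L\ge20$ and $\xi=\frac12\ln L$, and let
\[
l=L-\ln\kappa-\xi\;,\qquad\Delta=t+\xi-l=t-L+\ln\kappa+\ln L\;.
\]
Subtracting the two bounds gives
\begin{equation}
\overline P-\Prob(\Lambda>t)\le\sum_{a\in{\cal A}}\Prob(l<r_a\le l+\Delta)+\frac{3|{\cal A}|}{\sqrt L}\;.
\end{equation}
We claim that each term of the sum is at most $2.2\Delta/\sqrt L$. We may assume that this number is below one, and then $l\ge L-\Delta\ge3L/4$. If $D_a\ge L/4$, the claim follows from Eq.~\ref{dens}. Otherwise Eq.~\ref{var} and Chebyshev's inequality bound the term by $4D_a/(L/2)^2\le4/L$, which suffices because $\Delta\ge\ln L$. This proves part (a) of our main result.

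\begin{theorem}
\label{main}
Let $n\ge5$ and $L\ge20$, and let the source lie at a grid direction. In both the Gaussian and the glitch case, the following hold.

(a) For every network, every waveform and every competing test of level $p_0$,
\begin{equation}
\Prob(\Lambda>t)\ge\overline P-\epsilon\;,\qquad
\epsilon=\frac{|{\cal A}|\left[2.2\,(t-L+\ln\kappa+\ln L)+3\right]}{\sqrt L}\;.
\label{eps}
\end{equation}

(b) Fix $N_d$ and $\eta>0$, and let $L\to\infty$ with $\ln M$ and $\ln(1+\rho^2/n)$ both $o(L)$. If $D\ge(1+\eta)L$, then $\Prob(\Lambda>t)\to1$. If $D\le(1-\eta)L$, then $\overline P\to0$ for every test of level $p_0$.
\end{theorem}

For part (b), take $\xi=\sqrt L$ in Eq.~\ref{achieve} and Theorem~\ref{converse}. By Eqs.~\ref{kappa} and~\ref{t}, the thresholds on $r$ are both $L+o(L)$. Chebyshev's inequality with Eqs.~\ref{mean} and~\ref{var}, applied to each $r_a$ in the first case and to the one with $D_a=D$ in the second, gives the two limits.

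The error $\epsilon$ tends to zero whenever $\ln M$ and $\ln(1+\rho^2/n)$ are $o(\sqrt L)$. This convergence is uniform in $n$, the waveform and the alignment of the detectors.

The restriction to grid directions can be removed. Suppose that $\|h\|\le h_{\max}$, for a fixed network and maximum frequency. The delays and antenna patterns are smooth functions of direction, in a locally smooth polarization basis. A grid with $M$ polynomial in $L$ and $h_{\max}$ therefore has a point so close to the source that moving the source there changes both the detector responses and $G$ by less than $L^{-1/2}$, in Euclidean and trace norm respectively. This holds for all the waveforms $hU$ at once.

Shifting the mean of the data by $L^{-1/2}$ changes any probability by less than $L^{-1/2}$. Also, $I$ changes by no more than the trace norm of the change in $G$, because its gradient $\one-\Sigma^{-1}$ has norm below one. So Theorem~\ref{main} holds over the whole sky, with $\epsilon$ evaluated at the grid point and increased by $2L^{-1/2}$. A search over a bank of segments and bands is covered by maximizing $\Lambda$ over the bank and counting its members in $M$.

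\subsection{Connection with Bayesian analysis}

Consider any source population that is invariant under $h\to hU$. This includes the wideband priors of Ref.~\cite{SST}, with any distribution of direction, amplitude and polarization. In Gaussian noise, the most powerful test for that population is its Bayes factor. Averaging Eq.~\ref{eps} over the population shows that the Bayes factor detects at most a fraction $\langle\epsilon\rangle$ more of the sources than $\Lambda$ does. The single statistic $\Lambda$ is thus asymptotically as good as each of these Bayes factors on its own prior.

\section{Results}
\label{results}

For $n\ll L$ we have $I(G)\simeq\rho^2/2$ near threshold, and the limit in Gaussian noise is the matched filtering value $\rho^2\simeq2L$. For $n\gg L$ we have $I(G)\simeq\tr G^2/2n$, so the polarization matters as well as the SNR. In the glitch case, a fully polarized burst in two detectors with $G_{11}\ge G_{22}$ has
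\begin{equation}
D=G_{22}-n\ln\left(1+\frac{G_{22}}{n+G_{11}}\right).
\end{equation}
This approaches $G_{22}$ when the first detector is loud enough to serve as a template for the second.

We now compare statistics for a known direction ($M=1$) and long bursts. We let $n\to\infty$ at fixed $p_0$, with $G=\sqrt n\,\mu$ and $\mu$ fixed. The {\em range} is the distance at which the detection probability is $1/2$, and the {\em volume} is its cube. Note that $\mu$ scales as the inverse square of the distance. Let $\Phi$ be the standard normal distribution function, and define $z_0$ by $\Phi(-z_0)=p_0$.

\subsection{Range at a fixed false alarm probability}

In the Gaussian case, $D\to\frac12\tr\mu^2$ and $\kappa\to1$. By the central limit theorem, $r_0$ becomes normal with variance $2D$. Its limiting mean is $-D$ in pure noise, and $+D$ both under the signal and under $\Prob_G$. Equation~\ref{kappa} and the Neyman--Pearson lemma then give, for every test,
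\begin{equation}
\limsup\overline P\le\Phi\left(\sqrt{\tr\mu^2}-z_0\right).
\label{NP}
\end{equation}
So a detection probability of $1/2$ requires $\tr\mu^2\ge z_0^2$. On the other hand $\Lambda\ge r_0$, so $\Lambda$ achieves it as soon as $\tr\mu^2\ge2t$. For every waveform and polarization,
\begin{equation}
\frac{\mbox{range of }\Lambda}{\mbox{limiting range}}\ge\left(\frac{z_0^2}{2t}\right)^{1/4}.
\label{range}
\end{equation}
At $p_0=10^{-10}$ we have $z_0\simeq6.36$, and $(1+t)e^{-t}=p_0$ gives $t\simeq26.3$. The right side is then $0.936$.

SL has limiting detection probability $\Phi(\tr\mu/\sqrt2-z_0)$. For a fully polarized burst, $\tr\mu^2=(\tr\mu)^2$, and so
\begin{equation}
\frac{\mbox{range of }\Lambda}{\mbox{range of SL}}\ge\left(\frac{z_0^2}{t}\right)^{1/4}.
\label{gain}
\end{equation}
At $p_0=10^{-10}$ the right side is $1.11$, a factor of about $1.38$ in volume. As $p_0\to0$ these factors rise to $2^{1/4}$ and $2^{3/4}\simeq1.68$.

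\subsection{Constraint, Tikhonov and Bayesian statistics}

SL, the hard and soft constraints, the Tikhonov statistic and the wideband Bayes factor with any amplitude prior have a common form~\cite{SST}. Each is a function of the two energies $W_{11}$ and $W_{22}$ in the dominant polarization frame.

The distribution of these energies depends only on the diagonal of $\widehat G=Q^TGQ$. We may therefore apply Theorem~\ref{converse} to a signal with the same diagonal and $\widehat G_{12}=0$. For any $n$, such a statistic is limited by $I(\widehat G_{11})+I(\widehat G_{22})$ in place of $I(G)$. It loses the information
\begin{equation}
-n\ln\left[1-\frac{|\widehat G_{12}|^2}{(n+\widehat G_{11})(n+\widehat G_{22})}\right],
\end{equation}
which is positive whenever the two responses are correlated.

For a fully polarized long burst with $\widehat G_{11}=\widehat G_{22}$, Eq.~\ref{NP} shows that no such statistic does better than SL. The gain in Eq.~\ref{gain} then holds against all of them, however they are tuned. The same argument applies to the two energies in any other fixed orthonormal basis of the response plane, real or complex.

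Assuming full polarization does not remove the difficulty. Maximizing the likelihood over fully polarized waves gives the statistic $\lambda_+$. The matrix $(W-n\one)/\sqrt n$ converges to $Q^T\mu Q$ plus a Gaussian matrix with unit variance on the diagonal. Since $\lambda_+\ge W_{11}$, the threshold on its largest eigenvalue is at least $z_0$. For $Q^T\mu Q=m\one$, detection thus requires $m\ge z_0-O(1)$, whereas $\Lambda$ needs only $m=\sqrt t\sim z_0/\sqrt2$. As $p_0\to0$, the gain in range is again at least $2^{1/4}$.

\subsection{Penalized likelihood and coherent energy}

PMLR is not a function of two energies. It is, however, a sum
\begin{equation}
\Psi=\sum_{j=1}^N\psi(y[j])\;,
\end{equation}
where $y[j]\in\mathbb R^2$ are the time samples projected on the response plane. We allow any fixed, even, measurable $\psi$ with $|\psi(y)|\le{\rm const}\,(1+|y|^2)$ that is not almost everywhere constant. We also allow any real orthonormal basis in place of the time samples. This covers PMLR with any fixed penalty factor. It also covers the single stream coherent energy of cWB~\cite{cWB} summed over a fixed set of pixels, which for two detectors has $\psi=2y_1^2y_2^2/|y|^2$.

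Take a linearly polarized burst with response $u[j]\,v$, where $v$ is a real unit vector, $\sum u[j]^2=2m\sqrt n$ and $\max|u[j]|\to0$. In the response plane, $\mu=m\,vv^T$. Let $z$ be a standard normal vector in $\mathbb R^2$. The function $\bar\psi(y)=\E\,\psi(y+z)$ is smooth and even, with Hessian ${\cal H}=\E[\psi(z)(zz^T-\one)]$ at the origin. Bessel's inequality for the orthonormal functions $(z_1^2-1)/\sqrt2$, $(z_2^2-1)/\sqrt2$ and $z_1z_2$ gives $2\,{\rm Var}\,\psi(z)\ge\tr{\cal H}^2$.

The signal shifts the mean of $\Psi$ by $m\sqrt n\,v^T{\cal H}v+o(\sqrt n)$. The variance of $\Psi$ is $2n\,{\rm Var}\,\psi(z)\,[1+o(1)]$, and the summands have bounded third moments. By Lyapunov's theorem, the detection probability in the Gaussian case tends to
\begin{equation}
\Phi\big(m\,e(v)-z_0\big)\;,\qquad e(v)=\frac{v^T{\cal H}v}{\sqrt{2\,{\rm Var}\,\psi(z)}}\;.
\label{eff}
\end{equation}
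The limit in Eq.~\ref{NP} corresponds to $e=1$. Bessel's inequality allows this only if ${\cal H}\propto vv^T$, hence for at most one direction $\pm v$. Along the eigenvector of the smaller eigenvalue of ${\cal H}$, we have $e\le1/\sqrt2$. As $p_0\to0$, therefore, $\Lambda$ has a strictly greater range than $\Psi$ for all $v$ with at most one exception. For some $v$, the gain is at least that of Eq.~\ref{gain}, at any $p_0$.

In the glitch case with two detectors, the separation has no exceptions. Suppose first that $\bar\psi(g e_a)>\bar\psi(0)$ for some number $g$ and detector $a$. A glitch with all coefficients equal to $g$ then raises the mean of $\Psi$ by an amount of order $N$, while its fluctuations are of order $\sqrt N$. The threshold must rise accordingly, and the detection probability of our signal tends to zero.

Otherwise ${\cal H}_{11}\le0$ and ${\cal H}_{22}\le0$. With $s=\max(v_1^2,v_2^2)$, this gives
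\[
v^T{\cal H}v\le2|{\cal H}_{12}v_1v_2|\le\sqrt{2s(1-s)\,\tr{\cal H}^2}\;.
\]
The threshold is at least its Gaussian value, so by Eq.~\ref{eff} detection requires $2s(1-s)\,m^2\ge z_0^2$. For $\Lambda$, Eq.~\ref{D} gives $D\to\frac12(1-s^2)m^2$. Theorem~\ref{main}(b) is uniform in $n$, and $z_0^2\sim2L$. Hence, as $p_0\to0$,
\begin{equation}
\frac{\mbox{range of }\Lambda}{\mbox{range of }\Psi}\ge\left(\frac{1+s}{2s}\right)^{1/4}-o(1)\;.
\end{equation}
The first term on the right exceeds one whenever both detectors respond. For identical aligned detectors, $s=1/2$, and the gain in volume over every statistic of the form $\Psi$ is at least $(3/2)^{3/4}\simeq1.36$.

\section{Conclusion}

At small false alarm probability, the detectability of a burst of unknown shape is governed by the single number $D$ of Eq.~\ref{D}. The statistic $\Lambda$ of Eq.~\ref{Lambda} reaches the limit $D=\ln(1/p_0)$ for every waveform and network, in Gaussian noise and against arbitrary single detector glitches. It resolves the two detector paradox without a penalty factor. Beyond the sums needed for SL, it requires one complex cross product per direction and the single detector energies.

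The optimality is asymptotic in $p_0$. The constant in Eq.~\ref{eps} is too large to be informative at $p_0\sim10^{-10}$. At such levels one should use Theorems~\ref{converse} and~\ref{fap} and Eq.~\ref{achieve} directly, or Eq.~\ref{range} for long bursts in Gaussian noise. A statistic matched to the true polarization can still be somewhat better at finite $p_0$, as the hard constraint can be for nearly aligned detectors. Equation~\ref{range} bounds this advantage for long bursts.

Our model assumes known noise spectra that are proportional across the band, and at most one glitching detector. Methods that exploit further structure, such as sparsity in time and frequency, can exceed the limit on the waveforms they favor, though not on average over the class. The comparisons of Section~\ref{results} concern statistics, and not complete pipelines with pixel selection and trained classifiers. We have not studied sky localization or tested $\Lambda$ on data. Coincident glitches and unequal spectral shapes are the natural next steps.

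\begin{thebibliography}{99}
\bibitem{FH} \'E.~Flanagan, S.~A.~Hughes, Phys. Rev. D {\bf 57}, 4566 (1998).
\bibitem{johnston} W.~R.~Johnston, M.S. thesis, The University of Texas at Brownsville, 2004.
\bibitem{KMRM} S.~Klimenko, S.~Mohanty, M.~Rakhmanov, G.~Mitselmakher, Phys. Rev. D {\bf 72}, 122002 (2005).
\bibitem{rakh} M.~Rakhmanov, Class. Quantum Grav. {\bf 23}, S673 (2006).
\bibitem{MRKM} S.~D.~Mohanty, M.~Rakhmanov, S.~Klimenko, G.~Mitselmakher, arXiv:gr-qc/0601076.
\bibitem{SST} A.~C.~Searle, P.~J.~Sutton, M.~Tinto, Class. Quantum Grav. {\bf 26}, 155017 (2009), arXiv:0809.2809.
\bibitem{ABCF} W.~G.~Anderson, P.~R.~Brady, J.~D.~E.~Creighton, \'E.~Flanagan, Phys. Rev. D {\bf 63}, 042003 (2001).
\bibitem{cWB} S.~Klimenko {\em et al.}, Phys. Rev. D {\bf 93}, 042004 (2016), arXiv:1511.05999.
\bibitem{GWTC5} The LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2605.27224.
\bibitem{Xpipe} P.~J.~Sutton {\em et al.}, New J. Phys. {\bf 12}, 053034 (2010).
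\bibitem{Was} M.~W\k{a}s, P.~J.~Sutton, G.~Jones, I.~Leonor, Phys. Rev. D {\bf 86}, 022003 (2012), arXiv:1201.5599.
\bibitem{BW} N.~J.~Cornish, T.~B.~Littenberg, Class. Quantum Grav. {\bf 32}, 135012 (2015).
\bibitem{BW2} T.~B.~Littenberg {\em et al.}, arXiv:1511.08752.
\bibitem{ZLLZ} R.~Zhang, T.~J.~Lim, Y.-C.~Liang, Y.~Zeng, IEEE Trans. Commun. {\bf 58}, 84 (2010).
\bibitem{Keitel} D.~Keitel, R.~Prix, M.~A.~Papa, P.~Leaci, M.~Siddiqi, Phys. Rev. D {\bf 89}, 064023 (2014).
\bibitem{Hack} D.~E.~Hack, L.~K.~Patton, B.~Himed, M.~A.~Saville, IEEE Trans. Signal Process. {\bf 62}, 2999 (2014).
\bibitem{VV} J.~Veitch, A.~Vecchio, Phys. Rev. D {\bf 81}, 062003 (2010).
\bibitem{Hoeffding} W.~Hoeffding, Ann. Math. Statist. {\bf 36}, 369 (1965).
\bibitem{PPV} Y.~Polyanskiy, H.~V.~Poor, S.~Verd\'u, IEEE Trans. Inf. Theory {\bf 56}, 2307 (2010).
\bibitem{Goodman} N.~R.~Goodman, Ann. Math. Statist. {\bf 34}, 152 (1963).
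\bibitem{HT} P.~Harremo\"es, G.~Tusn\'ady, in {\em Proc. IEEE Int. Symp. Information Theory} (2012); see also Theorem 4 of P.~Harremo\"es, arXiv:1601.05179.
\end{thebibliography}
\end{document}
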